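\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Hardness of\\ Posimodular Function Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Given oracle access to a posimodular function $f$ on an $n$-element set, we
study how many values of $f$ must be read to minimize it over the nonempty
subsets. Ishii and Makino proved a lower bound of $\Omega(2^{n/7.54})$, which
Halld\'orsson, Ishii, Makino, and Takazawa raised to $\Omega(2^{0.32n})$.
In this paper, we give a short proof that more than $(5/4)^n-1$ oracle calls
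are needed, which implies both bounds. The proof assigns weights to the hard
instances so that the total weight is $5^n$, while one oracle call rules out
weight at most $4^n$. Its only tool is the binomial theorem.

We also derive the corresponding bounds for randomized algorithms and for
functions with values in $\{0,1,\ldots,d\}$.
\end{abstract}

\section{Introduction}\label{intro-sec}

Let $V$ be a set of $n\geq 1$ elements. We say that $f:2^V\to\mathbb{R}$ is
{\em posimodular} if every two subsets $X$ and $Y$ of $V$ satisfy
\begin{equation}\label{posi:eq}
 f(X)+f(Y)\geq f(X\setminus Y)+f(Y\setminus X).
\end{equation}
The standard examples are monotone functions and cut functions of undirected
networks. Inequality (\ref{posi:eq}) allows overlapping sets to be made
disjoint, and for this reason it appears in many algorithms for connectivity
and partition problems; see \cite{HKOSS26} for a recent one.

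Cut functions are also {\em submodular}, i.e., they satisfy
$f(X)+f(Y)\geq f(X\cap Y)+f(X\cup Y)$ for all $X$ and $Y$. Submodularity alone
is enough for minimization in polynomial time \cite{GLS81}, and $O(n^3)$ oracle
calls suffice for a function with both properties \cite{NI98}. Our subject is
the case in which only posimodularity is assumed.
\begin{equation}\label{posi:prob}
\begin{array}{ll}
\multicolumn{2}{l}{\mbox{\sc Posimodular Function Minimization}}\\[.08cm]
\mbox{Input:} & \mbox{An oracle for a posimodular function } f:2^V\to\mathbb{R}.\\[.08cm]
\mbox{Output:} & \mbox{The value } \min\{f(X)\mid \emptyset\neq X\subseteq V\}
 \mbox{ and a nonempty set attaining it.}
\end{array}
\end{equation}

Ishii and Makino \cite{IM14} showed that this problem needs
$\Omega(2^{n/7.54})$ oracle calls, and $\Omega(2^{d/15.08})$ calls when the
values of $f$ lie in $D=\{0,1,\ldots,d\}$. They hide a set $S$ of a fixed size
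$2k$ by lowering the cardinality function on the large subsets of $S$. The
number of calls is then bounded from below by a covering integer program, whose
linear relaxation is shown by duality to have value
$\binom{n}{k+1}/\binom{2k}{k+1}$. Finally, this ratio is estimated by
Stirling's inequalities for a suitable $k$.

Halld\'orsson, Ishii, Makino, and Takazawa \cite{HIMT22} later obtained
$\Omega(2^{0.32n})$, the best bound of which we are
aware.\footnote{The text of \cite{HIMT22} was not available to us, and we quote
it from memory. As we recall it, the bound comes from the same ratio of binomial
coefficients, estimated at $k\approx n/5$. None of our proofs depends on
\cite{HIMT22}.}
We note that the linear program can be bypassed by double counting. This still
leads to the ratio above, however, and leaves the work of estimating it and
choosing $k$.

\subsection*{Our Contributions}

We remove that work by not fixing the size of the hidden set. All sets $S$ are
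used at once, and $S$ is given the weight $2^{|S|}3^{n-|S|}$. The sums that
arise are then exact powers. This gives the following results.

\begin{enumerate}
\item We prove that problem (\ref{posi:prob}) needs more than $(5/4)^n-1$
oracle calls for every $n$. Since $\log_2(5/4)=0.3219\ldots$, both
$\Omega(2^{n/7.54})$ and $\Omega(2^{0.32n})$ follow. The proof consists of three
one-line relations for posimodularity and a one-line count. It has no size
parameter, linear program, binomial coefficients, or asymptotic estimates.

\item We deduce that randomized algorithms need $\Omega((5/4)^n)$ oracle calls,
and that $\Omega((5/4)^{\min\{n,d\}})$ calls are needed for functions with
values in $D$. The latter follows by a reduction, so that no second family of
hard functions has to be analyzed.
\end{enumerate}

The hard functions and the adversary argument are due to Ishii and Makino
\cite{IM14}, and our weights play the role of their dual solution. We only
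extend their functions to all sizes of $S$ and write them as a minimum of two
terms, which shortens the proof of posimodularity. What we contribute is the
weighted count, whose one inequality is an instance of the familiar
exponential-moment device of Chernoff \cite{Ch52}. We do not claim a better
exponent than that of \cite{HIMT22}.

Section~\ref{preliminaries-sec} fixes our conventions.
Section~\ref{hardness-sec} proves the main theorem, and
Section~\ref{ext-sec} derives the two extensions from it.

\section{Preliminaries}\label{preliminaries-sec}

An algorithm learns about its input $f$ only through {\em oracle calls}, each of
which returns $f(X)$ for one set $X\subseteq V$. Calls may be chosen adaptively,
and all other computation is free. Algorithms are deterministic unless stated
otherwise. The {\em optimal value} of $f$ is its minimum over the nonempty
subsets of $V$. As in \cite{IM14}, this value is part of the output. An
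algorithm that returns only a set can obtain the value by one more call.

We use the binomial theorem in the form
\begin{equation}\label{binom:eq}
 \sum_{Z\subseteq U}a^{|Z|}\,b^{|U\setminus Z|}=(a+b)^{|U|},
\end{equation}
where $U$ is a finite set and $a,b>0$.

\section{Hardness of the posimodular function minimization}\label{hardness-sec}

For every subset $S$ of $V$, define $g_S:2^V\to\{0,1,\ldots,n\}$ by
\[
g_S(X)=
\begin{cases}
\min\{|X|,\,|S\setminus X|\} & \mbox{if } X\subseteq S,\\
|X| & \mbox{otherwise.}
\end{cases}
\]
The function $g_\emptyset(X)=|X|$ has optimal value $1$. For nonempty $S$, the
optimal value of $g_S$ is $g_S(S)=0$.

\begin{claim}\label{posi:cl}
For every $S\subseteq V$, the function $g_S$ satisfies $(\ref{posi:eq})$.
\end{claim}

\begin{proof}
Up to exchanging $X$ and $Y$, the sum $g_S(X)+g_S(Y)$ is the left-hand side of
one of the following relations, and the condition on that line holds.
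\[
\begin{array}{rcll}
|X|+|Y| & \geq & |X\setminus Y|+|Y\setminus X|, & \\[.1cm]
|S\setminus Y|+|S\setminus X| & \geq & |X\setminus Y|+|Y\setminus X|
   & \mbox{ if } X,Y\subseteq S,\\[.1cm]
|S\setminus X|+|Y| & = & |S\setminus (X\setminus Y)|+|Y\setminus X|
   & \mbox{ if } X\subseteq S.
\end{array}
\]
The first two hold term by term, and both sides of the third equal
$|S\setminus X|+|X\cap Y|+|Y\setminus X|$. By the definition of $g_S$, each
right-hand side is at least $g_S(X\setminus Y)+g_S(Y\setminus X)$.
\end{proof}

We say that {\em $X$ detects $S$} if $g_S(X)\neq g_\emptyset(X)$, that is, if
$X\subseteq S$ and $|S|<2|X|$. Give each set $S\subseteq V$ the weight
\[
 w(S)=2^{|S|}\,3^{|V\setminus S|}.
\]
By (\ref{binom:eq}), the nonempty sets have total weight $5^n-3^n$.

\begin{lemma}\label{weight:lem}
For every $X\subseteq V$, the sets detected by $X$ have total weight at most
$4^n$.
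\end{lemma}

\begin{proof}
If $X$ detects $S$, then $2^{|S|}\leq 4^{|X|}$, and $Z=V\setminus S$ is a subset
of $V\setminus X$. Hence (\ref{binom:eq}) gives
\[
 \sum_{S:\ X\text{ detects }S} w(S)
 \;\leq\; 4^{|X|}\sum_{Z\subseteq V\setminus X}3^{|Z|}
 \;=\; 4^{|X|}\,4^{\,n-|X|}\;=\;4^n.
\]
\end{proof}

The lower bound is now immediate.

\begin{theorem}\label{main:th}
An algorithm that returns the optimal value of every $g_S$, $S\subseteq V$,
makes more than $(5/4)^n-1$ oracle calls on $g_\emptyset$. In particular, the
posimodular function minimization cannot be solved with fewer than
$(5/4)^n-1$ oracle calls.
\end{theorem}

\begin{proof}
Suppose that the algorithm queries $q$ sets on input $g_\emptyset$. Every
nonempty $S$ is detected by one of them, since otherwise the algorithm would
receive the same answers on input $g_S$, and would return $1$ instead of $0$.
Thus $5^n-3^n\leq q\cdot 4^n$ by Lemma~\ref{weight:lem}, and so $q>(5/4)^n-1$.
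The second statement follows from Claim~\ref{posi:cl}.
\end{proof}

\begin{remark}\rm
The numbers $2$ and $3$ arise as follows. For the weights
$a^{|S|}b^{|V\setminus S|}$ with $a>1$, the proof of Lemma~\ref{weight:lem}
gives the bound $(a^2)^{|X|}(b+1)^{n-|X|}$, which does not depend on $X$ when
$b=a^2-1$. The base of the resulting lower bound is $(a+b)/a^2=1+1/a-1/a^2$,
and this is largest at $a=2$.
\end{remark}

\section{Randomized algorithms and bounded ranges}\label{ext-sec}

We first allow the algorithm to use random bits and to err.

\begin{corollary}\label{random:cor}
Suppose that a randomized algorithm returns the optimal value of each
posimodular function on $V$ with probability at least $2/3$. Then its expected
number of oracle calls on $g_\emptyset$ is more than $((5/4)^n-1)/3$.
\end{corollary}

\begin{proof}
Fix a nonempty $S$, and run the algorithm on $g_\emptyset$ and on $g_S$ with the
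same random bits. With probability at least $1/3$ both outputs are correct.
In that event they differ, and so some set queried on $g_\emptyset$ detects $S$.
The expected total weight of the sets detected in the run on $g_\emptyset$ is
therefore at least $(5^n-3^n)/3$. By Lemma~\ref{weight:lem}, it is at most $4^n$
times the expected number of calls.
\end{proof}

We next turn to functions with values in $D=\{0,1,\ldots,d\}$. As in
\cite{IM14}, we place the hard instance on a small subset of $V$.

\begin{corollary}\label{range:cor}
Let $d\geq 2$ and $m=\min\{n,d-1\}$. An algorithm that minimizes every
posimodular function $f:2^V\to D$ makes more than $(5/4)^m-1$ oracle calls in
the worst case.
\end{corollary}

\begin{proof}
Fix $T\subseteq V$ with $|T|=m$. Let $\delta(X)=0$ if $X\subseteq T$, and
$\delta(X)=1$ otherwise. For $S\subseteq T$, take $g_S$ on the ground set $T$,
and define $h_S:2^V\to D$ by
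\[
 h_S(X)=g_S(X\cap T)+\delta(X).
\]
The first term is posimodular by Claim~\ref{posi:cl}, since intersection with
$T$ commutes with set difference. The second is monotone and hence posimodular.
Thus $h_S$ is posimodular. Its optimal value is $1$ if $S=\emptyset$ and $0$
otherwise, as for $g_S$, and a call to $h_S$ can be answered by one call to
$g_S$. The result now follows from Theorem~\ref{main:th} applied to $T$.
\end{proof}

The bound $\Omega(2^{d/15.08})$ of \cite{IM14} is proved for
$n\geq\lfloor d/2\rfloor$. In that case $m\geq\lfloor d/2\rfloor$, and
Corollary~\ref{range:cor} gives $\Omega(2^{d/6.22})$. For $n\geq d-1$, it gives
$\Omega((5/4)^d)$.

\end{document}
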